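\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bO}{{\bf 0}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{{\bf e}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSb}{\overline{\mathcal{S}}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The persistence of instability for fixed points on switching manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed point on a switching manifold of a continuous piecewise-smooth map inherits asymptotic stability from the piecewise-linear approximation. Simpson, who proved this, conjectured that instability is also inherited. Here the conjecture is disproved, even for exponentially unstable approximations, and sharp substitutes are obtained. In two dimensions, instability survives all $o(\bx)$ terms if and only if the approximation lies outside the closure of the set of asymptotically stable approximations. The boundary of this set has measure zero. Also in two dimensions, exponential instability survives all terms that are $o(\|\bx\|/\ln^2\|\bx\|)$, and here $o$ cannot be replaced by $O$. In any dimension, instability survives terms of order $q$ if $\sigma^q>\ell$, where $\sigma>1$ and $\ell$ are the growth rates of orbits and of Lipschitz constants. This is optimal for Lipschitz homogeneous maps. Explicit examples in three and six dimensions show that neither planar result holds in general.
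\end{abstract}

\section{Introduction}
\label{sec:intro}

The stability of a fixed point of a smooth map is decided by the Jacobian matrix, unless this matrix lies on the boundary of the set of stable matrices. At a border-collision bifurcation the fixed point lies on a switching manifold and there is no Jacobian matrix \cite{DiBu08,NuYo92}. With the fixed point at the origin $\bO\in\mathbb{R}^d$, the role of the linearisation is taken by a continuous map of the form
\begin{equation}
g(\bx)=\begin{cases}A_L\bx, & B^{\sf T}\bx\le0,\\ A_R\bx, & B^{\sf T}\bx\ge0.\end{cases}
\label{eq:g}
\end{equation}
We fix $B\ne\bO$, write $\Sigma$ for the switching manifold $B^{\sf T}\bx=0$, and write $\cP_d$ for the finite-dimensional vector space of continuous maps \eqref{eq:g}. These maps are {\em homogeneous}, meaning that $g(\alpha\bx)=\alpha g(\bx)$ for $\alpha\ge0$. By a {\em perturbation} of a continuous homogeneous map $g$ we mean a continuous map $f$ with $f(\bx)-g(\bx)=o(\bx)$. Most studies of border-collision bifurcations work with $g$ in place of $f$, so one needs to know when the two maps agree about stability.

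One direction is settled. Simpson \cite[Theorem 3.3]{Si20} proved that $\bO$ is exponentially stable for $f$ if and only if all orbits of $g$ converge to $\bO$. Ways of testing the latter property are given in \cite{Si20,Si20b}, and the convergence of almost all orbits in the plane is studied in \cite{DoKi08}. In the other direction, \cite[Conjecture 3.4]{Si20} asserts that if $\bO$ is unstable for $g$, then it is unstable for $f$. We know of no earlier resolution of this conjecture. An analogous conclusion was recently obtained for boundary equilibria of three-dimensional Filippov systems, where there is a one-dimensional return map \cite{Si26}. For differentiable maps, exponential instability can be removed by higher order terms only in infinite dimensions, see \cite{GaTe17,RoSo19}.

The conjecture fails for a familiar reason when orbits of $g$ grow only polynomially (see \S\ref{sec:growth}). Its substance is the case of exponential growth. We show that it fails there too, and determine what is true instead.

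Section \ref{sec:growth} contains definitions and a method for constructing stable perturbations. The main result, Theorem \ref{th:plane}, is in \S\ref{sec:plane}. It says that for $d=2$ the situation is just as for smooth maps: $g$ decides stability if and only if it is off the boundary of the stability region. The difference is that this boundary contains exponentially unstable maps. Theorem \ref{th:log} gives the exact order of the terms needed to stabilise them. In \S\ref{sec:general} we give two sufficient conditions for instability in any dimension. Section \ref{sec:examples} shows that the planar theorems do not extend to all dimensions, and \S\ref{sec:conc} describes what remains open. The case analysis behind the planar theorems is in Appendix \ref{app:proofs}.

Throughout, {\em unstable} means not Lyapunov stable.

\section{Growth rates and robust instability}
\label{sec:growth}

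For a continuous homogeneous map $g$, let $\|g\|=\max_{\|\bz\|=1}\|g(\bz)\|$ and
\[
\sigma(g)=\lim_{n\to\infty}\|g^n\|^{1/n}=\inf_{n\ge1}\|g^n\|^{1/n}.
\]
This is Bonsall's cone spectral radius, see \cite{LeNu13}. It is upper semicontinuous, and $\sigma(\alpha g)=\alpha\sigma(g)$ for $\alpha\ge0$. By \cite[Theorem 3.3]{Si20}, applied with $f=g$,
\begin{equation}
\sigma(g)<1\quad\text{if and only if}\quad g^n(\bx)\to\bO\text{ for all }\bx.
\label{eq:conv}
\end{equation}
The {\em stability region} is the open set $\cS_d=\{g\in\cP_d\mid\sigma(g)<1\}$. By scaling, its closure $\cSb_d$ contains every $g\in\cP_d$ with $\sigma(g)\le1$.

\begin{definition}
The map $g$ is {\em robustly unstable} if there exists $\ee>0$ such that $\bO$ is unstable for every continuous $f$ satisfying $\|f(\bx)-g(\bx)\|\le\ee\|\bx\|$ near $\bO$.
\end{definition}

This property is open and is preserved by linear changes of coordinates. For $g\in\cP_d$ it implies $g\notin\cSb_d$.

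As in \cite{DoKi08,Si20}, let $G(\bz)=g(\bz)/\|g(\bz)\|$ be the induced map on the unit sphere, defined wherever $g(\bz)\neq\bO$. For an invariant probability measure $\mu$ of $G$, let $\lambda(\mu)=\int\ln\|g(\bz)\|\,d\mu$. If $G$ is defined on a compact set $X$ with $G(X)\subset X$, then
\begin{equation}
\lim_{n\to\infty}\frac1n\ln\max_{\bz\in X}\|g^n(\bz)\|=\max_\mu\lambda(\mu),\qquad
\lim_{n\to\infty}\frac1n\ln\min_{\bz\in X}\|g^n(\bz)\|=\min_\mu\lambda(\mu),
\label{eq:var}
\end{equation}
where $\mu$ ranges over the ergodic measures on $X$. This is a standard fact about Birkhoff sums of continuous functions \cite{Je06}.

\begin{lemma}
\label{le:patch}
Let $g$ be continuous and homogeneous.
\begin{enumerate}
\item Suppose $\|g_j-g\|\to0$, where each $g_j$ is continuous and homogeneous with $\sigma(g_j)<1$. Then $\bO$ is Lyapunov stable for some perturbation $f$ of $g$. If each $g_j\in\cP_d$, then $f$ can be taken to be piecewise-$C^1$.
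\item If $\sigma(g)\ge1$, then $\bO$ is unstable for $f(\bx)=(1+\|\bx\|^2)g(\bx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C\ge1$ be an upper bound for the $\|g_j\|$, and let $a_j=\sup_{n\ge0}\|g_j^n\|$. Put $R_1=1$, $r_j=R_j/(Ca_j)$ and $R_{j+1}=r_j/2$. Let $\chi:\mathbb{R}\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and equal to $1$ on $[1,\infty)$. Define $f(\bO)=\bO$, $f=g_1$ for $\|\bx\|\ge1$, and
\[
f(\bx)=g_{j+1}(\bx)+\chi(\|\bx\|/r_j)\big(g_j(\bx)-g_{j+1}(\bx)\big),\qquad R_{j+1}\le\|\bx\|\le R_j.
\]
This is a perturbation of $g$ with $\|f(\bx)\|\le C\|\bx\|$. An orbit that leaves the ball $\|\bx\|<r_j$ lands in $\|\bx\|\le Cr_j$. Until it returns, it follows $g_j$ and has norm at most $a_jCr_j=R_j$. Since $R_j\to0$, the origin is Lyapunov stable. If each $g_j\in\cP_d$, then each piece of $f$ has the form $A(\|\bx\|)\bx$, where $A(r)$ converges and $rA'(r)\to0$ as $r\to0$. Such a map is $C^1$.

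(ii) By \eqref{eq:conv} there exists $\bz$ with $g^n(\bz)\not\to\bO$. For any $t_0>0$ we have $f^n(t_0\bz)=t_ng^n(\bz)$, where $t_{n+1}=t_n(1+t_n^2\|g^n(\bz)\|^2)$. Hence $t_n\to\infty$ and the orbit is unbounded.
\end{proof}

By part (i), every unstable $g$ with $\sigma(g)=1$, such as a linear shear, has a stable perturbation. From now on our interest is in $\sigma(g)>1$.

\section{Two-dimensional maps}
\label{sec:plane}

No non-degeneracy conditions are imposed in this section. The map $g$ may be non-invertible, and $A_L$ and $A_R$ may be singular.

\begin{theorem}
\label{th:plane}
Let $g\in\cP_2$.
\begin{enumerate}
\item The origin is unstable for every perturbation of $g$ if and only if $g\notin\cSb_2$.
\item If $g\in\partial\cS_2$, then $\bO$ is Lyapunov stable for one piecewise-$C^1$ perturbation of $g$ and unstable for another.
\item If $g\in\partial\cS_2$, then either $\sigma(g)=1$, or one of $A_L$, $A_R$ and $A_LA_R$ has a double eigenvalue greater than $1$. Consequently $\partial\cS_2$ has Lebesgue measure zero.
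\end{enumerate}
\end{theorem}

So the conjecture of \cite{Si20} is true on an open, dense, full measure subset of $\cP_2$. Slightly more regularity removes all exceptions with $\sigma(g)>1$. In particular, the next result covers all maps whose pieces have H\"older continuous derivatives.

\begin{theorem}
\label{th:log}
Let $g\in\cP_2$ with $\sigma(g)>1$. If $f$ is continuous and
\begin{equation}
f(\bx)-g(\bx)=o\!\left(\frac{\|\bx\|}{\ln^2\|\bx\|}\right),
\label{eq:log}
\end{equation}
then $\bO$ is unstable for $f$. With $O$ in place of $o$, there is a piecewise-$C^1$ example for which $\bO$ is asymptotically stable.
\end{theorem}

Both theorems rest on the following lemma. It is proved in Appendix \ref{app:proofs} by studying the periodic orbits of the circle map $G$.

\begin{lemma}
\label{le:key}
Suppose $g\in\cP_2$ has $\sigma(g)>1$ and is not robustly unstable. Then $g\in\cSb_2$. Moreover, there exist $k\in\{1,2\}$, $\lambda>1$ and $\bz\ne\bO$ with $g^k(\bz)=\lambda\bz$, such that near $\bz$ the map $g^k$ is given by $A_L$, $A_R$ or $A_LA_R$, and $\lambda$ is a double eigenvalue of this matrix.
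\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:plane}]
If $g\notin\cSb_2$ then $\sigma(g)>1$, so $g$ is robustly unstable by Lemma \ref{le:key}. The rest of (i), and (ii), follow from Lemma \ref{le:patch}. A map in $\partial\cS_2$ has $\sigma(g)\ge1$ and is not robustly unstable, so Lemma \ref{le:key} gives the alternative in (iii). The Borel set $\{\sigma=1\}$ meets each ray of the vector space $\cP_2$ at most once, so it has measure zero. The double eigenvalue conditions confine $g$ to a proper algebraic subset.
\end{proof}

The scale in \eqref{eq:log} is that of Kneser's oscillation criterion \cite{Kn93} for $w''+ct^{-2}w=0$, with $t=-\ln\|\bx\|$.

\begin{proof}[Proof of Theorem \ref{th:log}]
We may assume $g$ is not robustly unstable. By Lemma \ref{le:key} there are linear coordinates in which $g^k(\xi,\eta)=\lambda(\xi+a\eta,\eta)$ near the positive $\xi$-axis, with $a\in\{0,1\}$. Since $g$ is Lipschitz, $f^k-g^k$ also satisfies the estimate \eqref{eq:log}. Let $t=-\ln\xi$, $u=\eta/\xi$ and $b=\frac12\ln\lambda$, and use primes for images under $f^k$. Uniformly in the region $|u|\le b/t$, as $t\to\infty$ we have $t'=t-2b+o(1)$ and
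\[
|u'|\le\frac{|u|}{1-|u|}+o(t^{-2})\le\frac bt+\frac{b^2+o(1)}{t^2},\qquad
\frac b{t'}=\frac bt+\frac{2b^2+o(1)}{t^2}.
\]
So there exists $t_0$ such that $t\ge t_0$ and $|u|\le b/t$ imply $t'\le t-b$ and $|u'|\le b/t'$. Thus orbits starting on the positive $\xi$-axis, however close to $\bO$, reach $t<t_0$. This proves instability.

For the example, let $\phi(v)=200/\ln^2(2+1/v)$ with $\phi(0)=0$, and let
\begin{equation}
f(x,y)=\begin{cases}\big((4-\phi(|x|))x+y,\,-4x\big), & x\le0,\\ (y,\,x/4), & x\ge0.\end{cases}
\label{eq:ex2}
\end{equation}
This map is continuous, its pieces are $C^1$, and $g$ is obtained by deleting $\phi$. Since $g(-1,2)=2(-1,2)$, we have $\sigma(g)\ge2$.

The range of $f$ lies in $y\ge0$. The closed first quadrant is forward invariant, and there $f^2(\bx)=\bx/4$. So consider an orbit with $x_0<0$, $y_0\ge0$ and $\|(x_0,y_0)\|<\delta$, where $\delta$ is small. Put $v_n=-x_n$ and $w_n=2^{-n}v_n$. While the orbit remains in $x<0$ we have $v_{n+1}\le4v_n$, $y_{n+1}=4v_n$, and, for $n\ge1$,
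\begin{equation}
w_{n+1}-2w_n+w_{n-1}=-\tfrac12\phi(v_n)w_n.
\label{eq:sturm}
\end{equation}
Suppose $v_i,\ldots,v_{i+N}\ge\delta$ with $N\ge2$. Multiply \eqref{eq:sturm} by $s_n=\sin(\pi(n-i)/N)$ and sum over $i<n<i+N$. By summation by parts the left side is at least $-(\pi/N)^2\sum s_nw_n$. Since $\phi$ is increasing, $\frac12\phi(\delta)\le(\pi/N)^2$, that is, $N\le\frac\pi{10}\ln(2+1/\delta)$.

Every maximal run of values $v_n\ge\delta$ begins with a value below $4\delta$, and $\frac{\pi}{10}\ln4<\frac12$. Therefore $v_n\le4\delta(2+1/\delta)^{1/2}$, which tends to $0$ with $\delta$. This gives Lyapunov stability. If the orbit stayed in $x<0$ forever, then $w_n$ would be positive and concave, hence non-decreasing, and $v_n$ would be unbounded. So the orbit enters the first quadrant and converges to $\bO$.
\end{proof}

\section{Sufficient conditions for instability in any dimension}
\label{sec:general}

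For a Lipschitz homogeneous map let $\ell(g)=\lim_{n\to\infty}{\rm Lip}(g^n)^{1/n}$. For \eqref{eq:g} this is at most the joint spectral radius of $A_L$ and $A_R$. The first half of the next result adapts an argument of Henry \cite[Theorem 5.1.5]{He81} for linear $g$, where $\ell=\sigma$.

\begin{theorem}
\label{th:power}
Let $q>1$.
\begin{enumerate}
\item Let $g$ be Lipschitz and homogeneous with $\sigma(g)>1$ and $\sigma(g)^q>\ell(g)$. If $f(\bx)-g(\bx)=O(\|\bx\|^q)$, then $\bO$ is unstable for $f$.
\item For any $s>1$ and $L\ge s^q$ there is a Lipschitz homogeneous map $g$ on $\mathbb{R}^2$, with $\sigma(g)=s$ and $\ell(g)=L$, such that $\bO$ is asymptotically stable for some continuous $f=g+O(\|\bx\|^q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $s\in(1,\sigma(g))$ and $L$ with $\ell(g)<L<s^q$. Choose $C$ with ${\rm Lip}(g^n)\le CL^n$ for all $n\ge0$, and $\|f(\bx)-g(\bx)\|\le C\|\bx\|^q$ near $\bO$. Since $s^{-n}\|g^n\|\to\infty$, there are arbitrarily large $N$ with $s^{-n}\|g^n\|\le s^{-N}\|g^N\|$ for all $n\le N$. Given such an $N$ and a small $r>0$, choose $\bx$ with $\|g^N(\bx)\|=\|g^N\|\,\|\bx\|=r$. Then $\|g^n(\bx)\|\le rs^{n-N}$ for $n\le N$.

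Let $\by_n=f^n(\bx)$. If $n\le N$ and $\|\by_k\|\le2rs^{k-N}$ for all $k<n$, then
\[
\|\by_n-g^n(\bx)\|\le\sum_{k<n}\big\|g^{n-1-k}(f(\by_k))-g^{n-1-k}(g(\by_k))\big\|
\le\frac{C^2(2r)^q}{s^q-L}\,s^{q(n-N)}\le\frac r2s^{n-N},
\]
provided $r$ is below a bound that does not depend on $N$. By induction this holds for $n=N$. So $\|\by_N\|\ge r/2$, although $\|\bx\|\le rs^{-N}$.

(ii) Let $m=\min(|x|,|y|)$, $g(x,y)=\big(s(|x|-m),\,Lm\big)$ and $f=g+(0,|x|^q)$. Both maps have range in the first quadrant, and both send points with $y\ge x\ge0$ to $\bO$ in two steps. On $0\le y\le x$ the map $g$ is linear with eigenvalues $s$ and $L$, and points near the positive $x$-axis stay in this sector for arbitrarily many steps. Hence $\ell(g)=L$. Also $\sigma(g)=s$, because along orbits of $g$ we have $|x_{n+1}|\le s|x_n|$, with equality on the $x$-axis, and $|y_{n+1}|\le L|x_n|$.

Along an orbit of $f$, while $0\le y_n<x_n$ we have
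\[
\frac{y_{n+1}}{x_{n+1}^q}\ge\frac{Ly_n+x_n^q}{s^qx_n^q}\ge\frac{y_n}{x_n^q}+s^{-q}.
\]
So if the orbit is in this sector at times $0,\ldots,n$, then $x_n\le\min\{s^nx_0,\,(s^q/n)^{1/(q-1)}\}$. This bound tends to $0$ as $n\to\infty$, and it tends to $0$ uniformly in $n$ as $x_0\to0$.
\end{proof}

The map $g$ in (ii) is piecewise-linear with several switching lines. So it is essential in Theorem \ref{th:log} that there is only one.

For maps \eqref{eq:g}, every $q>1$ is enough if the growth is carried by a measure that is not too concentrated near $\Sigma$. The integrability condition below is of the type used by Katok and Strelcyn \cite{KaSt86}, and the proof is by Perron's method.

\begin{theorem}
\label{th:measure}
Let $g\in\cP_d$ with $A_L$ and $A_R$ invertible. Suppose $G$ has an ergodic invariant probability measure $\mu$ with $\lambda(\mu)>0$ and $\int\ln|B^{\sf T}\bz|\,d\mu>-\infty$. If $f$ is continuous and $f(\bx)-g(\bx)=O(\|\bx\|^q)$ for some $q>1$, then $\bO$ is unstable for $f$.
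\end{theorem}

\begin{proof}
Assume $\|B\|=1$, and write $\lambda=\lambda(\mu)$ and $h=f-g$. A typical point of the natural extension of $\mu$ gives a two-sided orbit $\{\bx_n\}$ of $g$ that avoids $\Sigma$. Let $A_n$ be the matrix applied at $\bx_n$, and let $\Phi(n,k)$ be the associated transition matrix from time $k$ to time $n$. Choose $\beta\in(\lambda,q\lambda)$ that is not a Lyapunov exponent of this cocycle, and $\ee>0$ with $q(\lambda-\ee)>\beta+\ee$.

By Birkhoff's theorem, $\frac1n\ln\|\bx_n\|$ and $\frac1n\ln|B^{\sf T}\bx_n|$ both tend to $\lambda$ as $n\to-\infty$. So there exist $c,C>0$ with
\[
2c\,{\rm e}^{\beta n}\le|B^{\sf T}\bx_n|\le\|\bx_n\|\le C{\rm e}^{(\lambda-\ee)n},\qquad n\le0.
\]
Oseledets' theorem, with the usual tempered estimates \cite{BaPe07}, provides projections $P_n$ with $P_{n+1}A_n=A_nP_n$ such that, after increasing $C$,
\[
\Gamma(n,k)=\begin{cases}\Phi(n,k)P_k, & k\le n,\\ -\Phi(n,k)(I-P_k), & k>n,\end{cases}
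\qquad\text{satisfies}\qquad\|\Gamma(n,k)\|\le C{\rm e}^{\beta(n-k)+\ee|k|}.
\]
For small $r>0$, consider the sequences $\{\bu_n\}_{n\le0}$ with $\|\bu_n\|\le cr{\rm e}^{\beta n}$. They form a convex set that is compact in the product topology. On this set define
\[
(T\bu)_n=\sum_{k\le0}\Gamma(n,k)\,h(r\bx_{k-1}+\bu_{k-1}).
\]
The $k^{\rm th}$ term is at most a constant times $r^q{\rm e}^{\beta n}{\rm e}^{(q(\lambda-\ee)-\beta-\ee)k}$. Hence $T$ is continuous and, for small $r$, maps the set to itself. By the Schauder--Tychonoff theorem $T$ has a fixed point, and this satisfies $\bu_{n+1}=A_n\bu_n+h(r\bx_n+\bu_n)$ for $n<0$. The point $r\bx_n+\bu_n$ lies strictly on the same side of $\Sigma$ as $\bx_n$. So these points form a non-zero orbit of $f$ that tends to $\bO$ as $n\to-\infty$.
\end{proof}

\section{Counterexamples in three and six dimensions}
\label{sec:examples}

We first show that in three dimensions no power of $\|\bx\|$, chosen independently of $g$, can play the role of \eqref{eq:log}. The growing orbit in this example meets $\Sigma$. The example therefore also shows that the integrability condition of Theorem \ref{th:measure} cannot be dropped.

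\begin{theorem}
\label{th:three}
For every even $q\ge2$ there is a homeomorphism $g\in\cP_3$ with $\sigma(g)>1$ such that $\bO$ is asymptotically stable for $f(\bx)=g(\bx)+\|\bx\|^q(1,1,1)$.
\end{theorem}

\begin{proof}
We use coordinates in which $\Sigma$ is the plane $x=y$. Let $g=sg_0$, where $s\in(1,1.01)$ is chosen below and
\[
g_0(x,y,z)=\left(z+\tfrac9{20}m,\ x-\tfrac12m,\ y\right),\qquad m=\min(x,y).
\]
The two pieces of $g_0$ have determinants $\frac12$ and $1$, so $g$ is a homeomorphism. Since $g_0$ permutes the standard basis vectors cyclically, $\sigma(g)\ge s$. The closed positive octant $Q$ is forward invariant under $g_0$ and $f$.

{\em Orbits outside $Q$.} Let $\nu(\bx)=\max\left(0,-\frac x{100},-\frac y{51},-\frac z{52}\right)$. The components of $g_0(\bx)$ are at least $-97\nu$, $-50\nu$ and $-51\nu$, respectively. Hence $\nu(f(\bx))\le0.99s\,\nu(\bx)$, and $f(\bx)\notin Q$ implies $\|\bx\|^q\le100\nu(\bx)$. So along an orbit of $f$,
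\[
\|\bx_n\|^q\le100(0.99s)^n\nu(\bx_0)\quad\text{whenever }\bx_{n+1}\notin Q.
\]
As $0.99s<1$, it remains to prove asymptotic stability within $Q$.

{\em Orbits in $Q$.} Let $M=x+y+z$ and $N=\min(N_1,N_2,N_3)$, where
\[
N_1=60y+23z,\qquad N_2=23x+50z,\qquad N_3=50x+y.
\]
On $Q$ the function $N$ is non-decreasing in each variable, vanishes only on the axes, and equals $N_i$ near the $i^{\rm th}$ axis. It lies between $1$ and $60$ times $\min(y+z,x+z,x+y)$. Componentwise $f(\bx)\ge g_0(\bx)\ge\frac12(z,x,y)$, so $N\circ f\ge N\circ g_0\ge N/120$. Near the first, second and third axes, respectively,
\begin{align*}
N\circ g_0&=60.35y+23z\ge N_1,\\
N\circ g_0&=23x+50z=N_2,\\
N\circ g_0&=60x+23y-30m\ge51.5x+1.5y\ge1.03N_3.
\end{align*}
So there is an open conical neighbourhood $U$ of the axes, independent of $s$, such that $N(f^3(\bx))\ge1.03N(\bx)$ for small $\bx\in Q\cap U$.

Next, $M\circ g_0=M-m/20$, and $m$ vanishes at three consecutive iterates of $g_0$ only on the axes. By compactness there exists $\kappa<1$ with $M\circ g_0^3\le\kappa M$ on $Q\setminus U$. Also $M(f^3(\bx))\le s^4M(g_0^3(\bx))$ for small $\bx\in Q$, because $f^3=s^3g_0^3+o(\bx)$.

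Choose $0<\ee<\frac1{q-1}$ with $120^{3\ee}\kappa<1$. Then choose $s$ so close to $1$ that
\[
\gamma=s^8\max\left(1.03^{-\ee},\,120^{3\ee}\kappa\right)<1.
\]
The function $W=M^{1+\ee}N^{-\ee}$ then satisfies $W(f^3(\bx))\le\gamma W(\bx)$ and $W(\bx)\ge\|\bx\|/60$ for small $\bx$ in the interior of $Q$. Finally, if $\bx\in Q\setminus\{\bO\}$, then $f(\bx)$ is in the interior of $Q$ and $N(f(\bx))\ge\|\bx\|^q$. Thus $W(f(\bx))=O(\|\bx\|^{1-\ee(q-1)})\to0$ as $\bx\to\bO$, and asymptotic stability follows.
\end{proof}

It might still be hoped that Theorem \ref{th:plane}(i) holds in every dimension. This is also false.

\begin{theorem}
\label{th:six}
There exists $g\in\cP_6\setminus\cSb_6$ with a perturbation for which $\bO$ is Lyapunov stable.
\end{theorem}

In this example $G$ has a saddle-node fixed point to which orbits return. Orbits passing the saddle-node have a phase, as in \cite{NePa83}. A change in the matrices can only translate the phase, whereas a nonlinear term can give all returning orbits the same phase.

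\begin{proof}
Identify $\mathbb{R}^6$ with the space of sequences $\bx=(x_0,x_1,\ldots)$ for which $x_i$ is an affine function of $i$ for $i\ge4$. Let $A$ be the left shift, and let $\Pi$ be the plane of affine sequences, which is the range of $A^4$. Write ${\bf1}=(1,1,\ldots)$ and $\bw(t)=(i-t)_{i\ge0}$. Define
\[
g_0(\bx)=A\bx+\max(-x_0,0)\,(K_1,K_2,\ldots),
\]
where $(K_1,K_2,K_3,K_4)=(\frac32,4,\frac74,12)$ and $K_i=0.9i+0.92$ for $i\ge5$. We will take $g=sg_0$ with $s>1$. Let $u_n$ be the zeroth entry of $g_0^n(\bx)$, and let $V_n=\max(-u_n,0)$. Then
\begin{equation}
u_n=x_n+\sum_{k<n}K_{n-k}V_k.
\label{eq:un}
\end{equation}

{\em Step 1: the return.} Let $\bx=-\bw(1-v)$ with $0\le v\le1$. Then \eqref{eq:un} gives $V_0=0$, $V_1=v$, $V_2=1-\frac v2$, and
\[
u_3=\tfrac{9v-2}4,\qquad u_4=1-\tfrac54v+\tfrac32V_3,\qquad u_5=\tfrac92u_3+4V_3+\tfrac32V_4,\qquad u_6\ge7-1.58v.
\]
So $V_4=\max(\frac54v-1,0)$, $V_5=\frac12V_3$ and $V_6=0$. By induction, for $n\ge7$,
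\[
u_n=\tfrac15u_3\left(n-\tfrac65\right)+K_{n-3}V_3+K_{n-4}V_4+K_{n-5}V_5\ge0.
\]
If $v\le\frac29$, this equals $V_3(1.15n-3.33)$ for $n\ge10$. If $v\ge\frac29$, it equals $\frac15u_3(n-\frac65)+V_4(0.9n-2.68)$ for $n\ge9$. Also $g_0(-\bw(t))=-\bw(t-1)$ for $t\ge0$. We conclude that $g_0^{10}(-\bw(\frac79))=\bO$ and
\begin{equation}
g_0^{10}(-\bw(t))=a(t)\,\bw(\Psi(t)-10),\qquad\tfrac79<t<\tfrac{16}9,
\label{eq:return}
\end{equation}
where $a>0$ and $\Psi$ are continuous. The function $\Psi$ equals $\frac{333}{115}$ for $t\le1$, equals $\frac{11}5$ for $t\ge\frac65$, and is monotone in between. In particular $2.2\le\Psi<2.9$.

{\em Step 2: the choice of $s$.} Let $Z$ be the closed, forward invariant cone of all $\bx$ for which $u_n$ never has five consecutive positive terms. Let $\bx\in Z$. Since $K_i\ge i/2$, $x_n=O(n)$, and $u_n\le0$ infinitely often, \eqref{eq:un} gives $\sum V_k<\infty$. So $V_n\to0$, and $g_0^n(\bx)$ is within $o(1)$ of $\Pi$. Its first ten entries are $u_{n+i}+o(1)$, and at least two of these are $o(1)$. Hence $g_0^n(\bx)\to\bO$.

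By compactness, the norm of each point of $Z$ is halved within a bounded number of steps. So we can fix $s>1$ such that $s^ng_0^n(\bx)\to\bO$ for all $\bx\in Z$.

{\em Step 3: a stable perturbation.} For $\bx\in\Pi$ with $x_0>0$, call $\theta=(x_1-x_0)/x_0$ the slope of $\bx$. The map $g_0$ acts on slopes $\theta>-1$ by $\theta\mapsto\theta/(1+\theta)$. For large $j$ let $g_j(\bx)=g_0(\bx)-\zeta_j(\bx)\bw(0)$. Here $\zeta_j\ge0$ is continuous, homogeneous, of size $O(1/j)$ on the unit sphere, and supported in a cone that shrinks to the ray through ${\bf1}$ as $j\to\infty$. We choose $\zeta_j$ on $\Pi$ so that it vanishes for $|\theta|\ge1/j$, and so that $g_j$ maps every slope in $[0,1/(j+0.1)]$ to the slope $-1/(j-\frac29)$. We extend it off $\Pi$ with a cut-off function.

For large $j$ we have $g_j=g_0$ on $Z$. The same holds at the points $g_0^n(-\bw(t))$ with $0\le t\le1$ and $n\le10$. Indeed $g_0^{10}$ takes these points to $\bO$ or to affine sequences of slope at least $\frac1{20}$, so they are not near the ray through ${\bf1}$.

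Let $\bx\notin Z$. Its $g_j$-orbit either equals its $g_0$-orbit or passes near the ray through ${\bf1}$. In both cases it has five consecutive points with positive zeroth entry, and the fifth lies in $\Pi$. There $g_j$ strictly decreases slopes, so the orbit reaches a positive multiple of $-\bw(t)$ with $0<t<j$. By Step 1 it then reaches either $\bO$ or a positive multiple of $\bw(\Psi-10)$. In the second case its slopes are $1/(n-\Psi)$, $n=10,11,\ldots$, until one is less than $1/j$. That slope is at most $1/(j+0.1)$, because $2.2\le\Psi<2.9$. The next point is a multiple of $-\bw(j-\frac29)$, which is eventually mapped to $\bO$ by Step 1.

Thus all orbits of $sg_j$ converge to $\bO$. By \eqref{eq:conv} and Lemma \ref{le:patch}(i), $g$ has a Lyapunov stable perturbation.

{\em Step 4: $g\notin\cSb_6$.} Suppose $\tilde g\to g$ along a sequence in $\cS_6$. The matrix of $\tilde g$ on $x_0\ge0$ has two eigenvalues near $s$. They are not real, since otherwise an eigenvector in this half-space would have an unbounded orbit. Write them as $\tilde s{\rm e}^{\pm{\rm i}\omega}$ with $\omega\to0^+$, and write the matrix as $\tilde sT$, so that $T\to A$. The spectral projection $P_T$ for these eigenvalues converges to the projection $P$ onto $\Pi$ along the finitely supported sequences. We have
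\begin{equation}
T^k=\left(\frac{\sin k\omega}{\sin\omega}\,T-\frac{\sin(k-1)\omega}{\sin\omega}\,I\right)P_T+o(1),\quad\text{uniformly in }k\ge4.
\label{eq:Tk}
\end{equation}
Let $n$ be the integer with $\pi/\omega-n\in[8,9)$, and pass to a subsequence on which $\pi/\omega-n\to b$. Then $T^n\to(bA-(b+1)I)P$, and this limit maps $\bw(t)$ to $-\bw(t+b)$. Hence $\tilde R=T^n\circ(\tilde g/\tilde s)^{10}$ converges locally uniformly to a map $R$ with range in $\Pi$. By \eqref{eq:return},
\[
R(-\bw(t))=-a(t)\bw(t'),\qquad t'=\Psi(t)+b-10.
\]
Notice $t'>t$ at $t=\frac45$, and $t'<t$ at $t=\frac74$.

Consider the five-dimensional box of points $-\bw(t)+\by$, with $\frac45\le t\le\frac74$, $P\by=\bO$ and $|y_i|\le\eta$, where $\eta$ is small and fixed. Rescale the values of $\tilde R$ so that they lie in the hyperplane containing the box. Far enough along the sequence, each coordinate of the displacement of this map has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem, $\tilde R(\bx)=\alpha\bx$ for some $\bx$ in the box, where $\alpha>0$ is bounded away from $0$.

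Let $\bz=(\tilde g/\tilde s)^{10}(\bx)$. By \eqref{eq:return} and $T^n\bz=\alpha\bx$, the zeroth entry of $T^k\bz$ exceeds a fixed positive constant for $k\le4$ and for $k=n$. For $4\le k\le n$, this entry has the form $C\sin(k\omega+\varphi)+o(1)$ by \eqref{eq:Tk}, and $n\omega<\pi$. A sinusoid that is positive at both ends of an interval shorter than half its period is concave on that interval. So the entry is positive for all $k\le n$. Therefore $\tilde g^{\,n+10}(\bx)=\alpha\tilde s^{\,n+10}\bx$. Since $n\to\infty$, this contradicts $\tilde g\in\cS_6$.
\end{proof}

\section{Summary and open problems}
\label{sec:conc}

For planar maps with one switching manifold, Theorem \ref{th:plane} and \cite[Theorem 3.3]{Si20} together say exactly when the piecewise-linear approximation decides stability. If the pieces have H\"older continuous derivatives, then by Theorem \ref{th:log} only the case $\sigma(g)=1$ is left undecided. In higher dimensions an exponentially growing orbit of $g$ does not by itself establish instability, even for polynomial pieces. Some further hypothesis is needed, such as those of Theorems \ref{th:power} and \ref{th:measure}.

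Two questions are not answered here. The first is whether Theorem \ref{th:plane}(i) holds for $d=3,4,5$. The second is whether, for $d\ge3$, almost every $g\in\cP_d$ with $\sigma(g)>1$ is robustly unstable. The examples of \S\ref{sec:examples} occur at special parameter values, so they do not rule this out. Our planar proof relies on one-dimensional dynamics to produce periodic orbits of $G$, and we have no substitute for this step on higher-dimensional spheres.

\appendix
\section{Proof of Lemma \ref{le:key}}
\label{app:proofs}

Here $g\in\cP_2$. We identify rays with points of the circle, and sectors with arcs.

\begin{definition}
A closed sector $K$, either the whole plane or an arc $[\alpha,\beta]$ with $0<\beta-\alpha<2\pi$, is an {\em escape sector} if for some $n$ we have $\|g^n(\bx)\|>\|\bx\|$ on $K\setminus\{\bO\}$, and one of the following holds.
\begin{itemize}
\item[(T)] $g^n(K\setminus\{\bO\})$ lies in the interior of $K$.
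\item[(C)] A continuous lift of $G^n$ on $[\alpha,\beta]$ takes values below $\alpha$ and above $\beta$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{le:escape}
If $g$ has an escape sector, then $g$ is robustly unstable.
\end{lemma}

\begin{proof}
Suppose $\|f(\bx)-g(\bx)\|\le\ee\|\bx\|$ near $\bO$, with $\ee$ small. Since $g$ is Lipschitz, $\|f^n(\bx)-g^n(\bx)\|\le C\ee\|\bx\|$ on a ball $D$ about $\bO$, where $C$ depends only on $g$ and $n$. So $\|f^n(\bx)\|\ge\kappa\|\bx\|$ on $K\cap D$ for some $\kappa>1$. In case (T) we have $f^n(K\cap D)\subset K$, so every non-zero orbit starting in $K$ leaves $D$.

In case (C), take a path in $K\cap D\setminus\{\bO\}$ that joins the edges of $K$. It has a subpath whose image under $f^n$ lies in $K$ and again joins the edges. The least norm along the path grows by a factor of at least $\kappa$. Repeating this, starting from an arbitrarily small circular arc, we find a point of the arc whose orbit leaves $D$.
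\end{proof}

If $p$ has period $k$ under $G$, then $g^k(p)=\lambda p$ with $\lambda>0$. We call the orbit {\em expanding} if $\lambda>1$. On each side of $p$ the map $g^k$ is linear. So a side that $G^k$ maps to itself is either attracting, repelling, or {\em neutral}, the last meaning that the matrix on that side is $\lambda I$. In each of the following situations a small neighbourhood of $J$, or of $p$, is an escape sector.
\begin{itemize}
\item[(E1)] $g^k=\lambda I$ with $\lambda>1$ on a closed arc $J$, possibly a point, and the two outer sides of $J$ are both attracting, both repelling, or both mapped into $J$ by $G^k$.
\item[(E2)] The orbit of $p$ is expanding and avoids $\Sigma$, and the second eigenvalue $\lambda'$ of the matrix of $g^k$ at $p$ is not $\pm\lambda$. (The derivative of $G^k$ at $p$ is $\lambda'/\lambda$.)
\end{itemize}

We now prove Lemma \ref{le:key}. By Lemma \ref{le:escape}, $g$ has no escape sector in any linear coordinates.

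\subsection*{Reduction to the normal form}

Suppose $g(\Sigma)\subset\Sigma$. In suitable coordinates $g(x,y)=(a(x),b(x)+\nu y)$. By rescaling $y$, the map $g$ is conjugate to maps arbitrarily close to $g_0(x,y)=(a(x),\nu y)$. So $\sigma(g_0)>1$ and $g_0$ is not robustly unstable. Write $g_0^2(x,y)=(\kappa_\pm x,\nu^2y)$ for $\pm x\ge0$, where we may assume $\kappa_+\ge\kappa_-$. The map $a\circ a$ cannot exchange the two half-lines, so $\kappa_+\ge0$ and $\sigma(g_0)^2=\max(\kappa_+,\nu^2)$. But then $g_0$ has an escape sector of type (T), namely:
\begin{itemize}
\item a thin sector about the positive $x$-axis, if $\kappa_+>\nu^2$;
\item the sector $-\eta^2y\le x\le\eta y$ with $\eta>0$ small, if $\kappa_+<\nu^2$;
\item a slight enlargement of the half-plane $x\ge0$, if $\kappa_-<\kappa_+=\nu^2$;
\item the whole plane, if $\kappa_-=\kappa_+=\nu^2$.
\end{itemize}
Hence $g(\Sigma)\not\subset\Sigma$. Take $\bv\in\Sigma$ with $B^{\sf T}g(\bv)=1$. In the basis $(g(\bv),\bv)$, the line $\Sigma$ is $x=0$ and we have the normal form of \cite{NuYo92}:
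\[
A_J=\begin{bmatrix}\tau_J&1\\-\delta_J&0\end{bmatrix},\qquad J=L,R.
\]
Neither matrix has an eigenvector in $\Sigma$. Each positive eigenvalue of $A_J$ gives exactly one fixed point of $G$ in the corresponding open half-plane. The substitution $\bx\mapsto-\bx$ exchanges $L$ and $R$, so there are four cases.

\subsection*{Case 1: $\delta_L>0$ and $\delta_R>0$}

Here $G$ is an orientation-preserving homeomorphism. So either it is uniquely ergodic, or its ergodic measures are carried by periodic orbits of a common period $k$ \cite{KaHa95}. The whole plane is not an escape sector, so by \eqref{eq:var} there are both an expanding periodic orbit $P$, with multiplier $\lambda$, and a non-expanding periodic orbit $P'$.

Suppose $k\ge3$. The $k$ arcs between consecutive points of $P$ are permuted cyclically. One of them, $K$, has angle less than $\pi$; let $\be_1$ and $\be_2$ span its edges. Call an interior ray of $K$ a {\em break} if it or one of its next $k-1$ iterates lies in $\Sigma$. There are at most two breaks, and there are two only if $P$ avoids $\Sigma$. The map $E=\lambda^{-1}g^k-I$ is linear on each sector into which the breaks divide $K$, and it vanishes at $\be_1$ and $\be_2$. At the point $\bz$ of $P'$ in $K$, both coordinates of $E(\bz)$ in the basis $(\be_1,\be_2)$ are negative. In particular there is at least one break.

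If there is one break $\bv$, then $E(\bz)$ is a positive multiple of $E(\bv)$, so both coordinates of $E(\bv)$ are negative. On both pieces the second eigenvalue of $g^k$ is then less than $\lambda$, so both ends of $K$ are attracting. If there are two breaks $\bv_1,\bv_2$, in this order, then $\lambda'=\lambda$ by (E2). Thus $E(\bv_i)=c_i\be_i$ for some $c_i$. As $E(\bz)$ is a non-negative combination of these vectors, $c_1,c_2<0$, so both ends of $K$ are repelling. Each side of a point of $P$ is carried by an iterate of $G$ to an end of $K$. So in both situations (E1) applies, a contradiction.

Suppose $k=2$. The rays of $\Sigma$ do not have period two, because $g^2$ reverses the sign of their second coordinate. A matrix with positive determinant cannot exchange two rays in one open half-plane. So $P$ and $P'$ each have a point in $x>0$ and a point in $x<0$. Their multipliers are then distinct positive eigenvalues of $A_LA_R$, and (E2) applies, a contradiction.

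So $k=1$, and we may assume $P$ lies in $x<0$. By (E2), $\lambda$ is a double eigenvalue of $A_L$. Then $P'$ lies in $x>0$, so $A_R$ has an eigenvalue in $(0,1]$. By (E2) its other eigenvalue is also at most $1$. After a small decrease in $\tau_L$, the map $G$ still has fixed points, and none is expanding. The new map has $\sigma\le1$ by \eqref{eq:var}. Hence $g\in\cSb_2$.

\subsection*{Case 2: $\delta_L<0$ and $\delta_R<0$}

Here $G$ is an orientation-reversing homeomorphism, so its ergodic measures are carried by orbits of period one or two. Each $A_J$ has one positive eigenvalue $\lambda_J$.

Suppose $\lambda_R>1$. Then $\tau_R=0$ by (E2), so $g^2=\lambda_R^2I$ on the first quadrant. The map $G$ exchanges the two outer sides of this quadrant, so they are of the same type, and by (E1) they are neutral. Then $A_RA_L=A_R^2$, so $g^2=\lambda_R^2I$ everywhere and the plane is an escape sector. Hence $\lambda_R\le1$, and similarly $\lambda_L\le1$.

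Suppose an orbit with $g^2(\bz)=\lambda\bz$ lies in the closed half-plane of $A_J$. Then $A_J\bz+\sqrt\lambda\,\bz$ is non-zero, because $A_J$ has no eigenvector in $\Sigma$. It is an eigenvector with eigenvalue $\sqrt\lambda$, so $\lambda=\lambda_J^2$. Therefore the expanding orbit given by \eqref{eq:var} has a point in each open half-plane. By (E2) and $\det(A_LA_R)>0$, its multiplier is a double eigenvalue of $A_LA_R$.

The trace of $A_LA_R$ is $\tau_L\tau_R-\delta_L-\delta_R$. A small change that decreases $\tau_L\tau_R$ makes the eigenvalues non-real. For the new map $\sigma=\max(\lambda_L,\lambda_R)$, which exceeds $1$ by an arbitrarily small amount, if at all. By scaling, $g\in\cSb_2$.

\subsection*{Case 3: $\delta_R=0$}

Here $g$ maps the half-plane $x\ge0$ into the $x$-axis. By \eqref{eq:conv}, some orbit has $\limsup\|g^n(\bz)\|^{1/n}>1$. Suppose it visits $x>0$ infinitely often. Then it eventually lies on an expanding periodic orbit of $G$ that meets $x>0$. There $G$ is locally constant, so (E1) applies.

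Hence the orbit eventually stays in $x\le0$. Its first coordinates then have one sign and satisfy the linear recurrence defined by $A_L$. Pringsheim's theorem, applied to their generating function, shows that $A_L$ has a real eigenvalue $\lambda>1$. By (E2) the other eigenvalue is $\pm\lambda$. If it is $-\lambda$, then $g^2=\lambda^2I$ on the third quadrant and $G^2$ maps both outer sides into the quadrant, so (E1) applies. Thus $\lambda$ is a double eigenvalue.

Now replace $\tau_L=2\lambda$ by $2\lambda\cos\omega$, with $\omega>0$ small. Then every orbit reaches $x\ge0$, and hence the $x$-axis. It suffices to find arbitrarily small $\omega$ for which all orbits are bounded, since then $\sigma\le1$ by \eqref{eq:conv} and scaling.

If $\tau_R\ge0$, then $\tau_R\le1$ by (E2). The orbit of $(-1,0)$ enters the first quadrant and then the positive $x$-axis. So all orbits are bounded.

If $\tau_R<0$, take $n$ large and $\omega\in[\frac\pi{n+1},\frac\pi n]$. The orbit of $(-1,0)$ has first coordinates $x_j=-\lambda^j\sin((j+1)\omega)/\sin\omega$ for $j\le n$, and
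\[
g^{n+1}(-1,0)=(\tau_Rx_n-\lambda^2x_{n-1},\,0).
\]
The first coordinate is positive at $\omega=\frac\pi{n+1}$ and negative at $\omega=\frac\pi n$. For a value of $\omega$ at which it vanishes, all orbits reach $\bO$. Hence $g\in\cSb_2$.

\subsection*{Case 4: $\delta_L>0>\delta_R$}

Here $G$ maps the circle into $[0,\pi)$. Let $c=\frac\pi2$. Then $G$ is strictly decreasing on $[0,c]$ and strictly increasing on $[c,\pi]$, with $G(c)=0$. We use a theorem of Blokh \cite[\S10]{Bl95}: every ergodic invariant probability measure of a continuous map of a compact interval is a weak limit of invariant measures carried by single periodic orbits. With \eqref{eq:var}, this gives an expanding periodic orbit.

Let $P$ be any expanding periodic orbit, with period $k$ and multiplier $\lambda$, and let $F=G^k$. We will show that $P$ is a fixed point in $(c,\pi)$. We begin with two observations. Suppose $p\in P$ has a repelling side, and let $U$ be a short open interval adjacent to $p$ on that side.

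\begin{itemize}
\item[(H)] {\em No compact interval $V\subset U$ has an iterate $G^m(V)$ that contains all points of $U$ near $p$.} Otherwise let $V_j=(F|_U)^{-j}(V)$. For large $j$ the image $G^{jk+m}(V_j)$ contains $V_j$ in its interior, and $\|g^{jk+m}\|$ is uniformly large on the unit vectors of $V_j$. So $V_j$ is an escape sector of type (C).
\item[(W)] The set $W=\bigcup_{j\ge0}F^j(U)$ is an interval with $F(W)=W$. {\em If no iterate of $W$ meets $P\cup\{c\}$, then $g^k$ is linear on $\overline W$ and the endpoints of $W$ are independent eigenvectors, one of which is $p$.} Indeed, $F$ is then increasing on $\overline W$, so it fixes both endpoints, and these lie in $[0,\pi)$.
\end{itemize}

{\em Step 1: $c\notin P$.} Suppose $c\in P$. Then $F$ folds at each point of $P$, mapping both sides to one side, which we call the inner side. If the inner side of $c$ is attracting, then a small interval about $c$, extending much less on the other side, is an escape sector of type (T).

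Suppose the inner side is neutral. Extend it to a maximal interval $J\subset[0,\pi]$ with endpoint $c$ such that none of $J,\ldots,G^{k-1}(J)$ has $c$ in its interior. Then $g^k=\lambda I$ on $J$. The other endpoint of $J$ is periodic, so it is not $\pi$. It is therefore either $0=G(c)$ or a preimage of $c$, and so it belongs to $P$. Thus $F$ folds both outer sides into $J$, and (E1) applies.

Suppose the inner side $U$ is repelling. If a point of $U$ is eventually mapped to $P$, then a small interval about this point has an iterate that is a non-degenerate interval containing $c$. One more application of $F$ contradicts (H). So (W) applies. The second endpoint of $W$ has eigenvalue greater than $\lambda$, because $c$ is repelling. It is therefore not in $P$, so its orbit avoids $c$, and (E2) applies.

{\em Step 2: the matrix of $g^k$ is a non-trivial Jordan block.} Otherwise, by (E2), $g^{2k}=\lambda^2I$ near $p\in P$. This identity persists as we move from $p$ towards $c$, up to the first point $\theta$ with $G^i(\theta)=c$ for some $0\le i<2k$. So $c$ lies on an expanding periodic orbit, contrary to Step 1. It follows that each point of $P$ has one attracting side and one repelling side, and that $G$ respects these labels.

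{\em Step 3: no attracting side faces $c$.} The start of this step is in the spirit of Singer \cite{Si78}. Suppose the attracting side of $p\in P$ faces $c$. Move from $p$ towards $c$ up to the first point $\theta$ with $G^i(\theta)=c$ for some $0\le i<k$. Between $p$ and $\theta$ the map $g^k$ is the Jordan block, so $F^j(\theta)\to p$ strictly monotonically. Hence the orbit of $c$ converges to $P$ through attracting sides and never meets $P$.

Let $U$ be the repelling side of $p$. If a point of $U$ were eventually mapped to $P$, its orbit would avoid $c$. An iterate of $G$ would then map a neighbourhood of this point onto a neighbourhood of $p$, contradicting (H). So the intervals $W_i=G^i(W)$, $0\le i<k$, are disjoint from $P$. A Jordan block has only one eigenline, so by (W) some $W_i$ contains $c$. Then every $W_i$ contains points of the orbit of $c$ that converge to a point of $P$ from its attracting side. Thus every $W_i$ is a gap between consecutive points of $P$ whose only repelling end is $G^i(p)$. This gives $k$ distinct gaps between $k$ points of an interval, which is impossible.

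{\em Step 4: conclusion.} Every attracting side faces away from $c$, so its image under $G$ faces upwards. Hence all attracting sides face both upwards and away from $c$, and $P\subset(c,\pi)$. Since $G$ is increasing there, $P$ is a fixed point $\theta^*$, and $\lambda$ is a double eigenvalue of $A_L$. In particular $\theta^*$ is the only expanding periodic orbit.

The branch $G:[c,\theta^*]\to[0,\theta^*]$ is a homeomorphism. Successive preimages of $[0,c]$ under it converge to $\theta^*$ on the repelling side. Since $G([0,c])=[0,G(0)]$, (H) implies $G(0)<\theta^*$. Choose $\theta'$ with $\max(c,G(0))<\theta'<\theta^*$. The interval $[0,\theta']$ is forward invariant and contains no expanding periodic orbit. By Blokh's theorem and \eqref{eq:var}, for any $s>1$ there exists $n$ such that $\|g^n(\bz)\|<s^n$ for all unit vectors $\bz$ in this sector.

This inequality persists under a small decrease in $\tau_L$. After such a decrease $G(\theta)<\theta$ on $[c,\pi]$, so $[0,\theta']$ is still forward invariant and every orbit enters it. By \eqref{eq:conv} the new map has $\sigma<s$. Since $s>1$ was arbitrary, $g\in\cSb_2$. This completes the proof of Lemma \ref{le:key}. \qed

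\end{document}
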